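\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\prf}{\noindent\textbf{Proof. }}
\newcommand{\enpr}{\hfill$\Box$\medskip}
\newcommand{\tcl}{\mathcal{T}}
\newcommand{\hcl}{\mathcal{H}}
\newcommand{\tp}{\mathrm{Top}}
\newcommand{\set}{\mathrm{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dop}{\Delta^{op}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\fld}{\mathbb{F}_3}

\begin{document}

\title{Moore paths and semistrict Tamsamani $n$-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paoli proved that a connected Tamsamani weak $(n+1)$-groupoid is equivalent to
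a semistrict one, that is, to the nerve of a strict monoid in weak
$n$-groupoids. We give a short proof, in which the monoid is the Poincar\'e
$n$-groupoid of a Moore loop space. The comparison is a zig-zag of two maps,
natural in pointed objects. The same argument covers the non-connected case.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

Coherence theorems measure how much of the weakness of a higher categorical
structure is really needed. For bicategories none of it is \cite{mp}. From
dimension three onwards some has to be kept: tricategories can be replaced by
Gray categories \cite{gps}, but strict $3$-groupoids fail to realize all
$3$-types \cite{simp}. One therefore looks for \emph{semistrict} structures,
in which a specified part of the axioms holds on the nose and no homotopy type
is lost.

The category $\tcl_{n+1}$ of Tamsamani weak $(n+1)$-groupoids models
$(n+1)$-types \cite{tam}, \cite{tam1}. Inside it lies the category
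$\hcl_{n+1}$ of those with a single object and strictly associative and unital
composition in the outermost direction. Paoli \cite[Theorem 9.10]{pao} proved
that every object of $\tcl_{n+1}$ with path-connected classifying space is
joined to an object of $\hcl_{n+1}$ by a zig-zag of $(n+1)$-equivalences; see
\cite{pao3} for $3$-groupoids and \cite{pao09} for a later account. That proof
represents the classifying space by a cat$^n$-group \cite{lod}, \cite{bcd},
modifies it by $n-1$ cofibrant replacements, makes certain faces discrete, and
deloops the result.

In this paper we prove the theorem, for all $n\geq 0$, without any of these
steps (Theorem \ref{main}). Concatenation of Moore loops is strictly
associative and unital, and Tamsamani's Poincar\'e $n$-groupoid functor $\Pi_n$
preserves finite products. So $\Pi_n$ turns the Moore loops of a space $X$ into
a strict monoid in $\tcl_n$. One explicit formula maps the nerve of this monoid
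to $\Pi_{n+1}X$, and the map is an equivalence when $X$ is path-connected.
Using Moore paths in place of loops removes the connectedness hypothesis. This
provides the extension to general weak groupoids asked for in
\cite[\S 10 d)]{pao}.

The only substantial input is Tamsamani's equivalence
$\phi\to\Pi_{n+1}B\phi$, where $B$ is the classifying space functor. It is also
an input in \cite{pao}, and it says nothing about strictness. For completeness
we derive it in the Appendix from a classical result of Segal. No result of
\cite{pao} is used.

The ingredients are not new. The recursive description of $\Pi_n$ is
Tamsamani's \cite[\S 3.2]{tam1}. Our formula (\ref{mu}) is the one that defines
the classical map from the classifying space of the Moore loop monoid of $X$ to
$X$; see \cite[Lemma 15.4]{may}. Algebraic structure is also transported along
$B$ and $\Pi_n$ in \cite{mopsv}, in the case of $\Gamma$-objects. Our
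contribution is to observe that these ingredients suffice for Paoli's theorem.

There are other kinds of rectification in the literature. Blanc and Paoli
\cite{bp} model all $n$-types by weakly globular $n$-fold groupoids, whose
compositions are strict but whose cells no longer form discrete objects. Segal
categories can be rectified to simplicial categories \cite{dks}, and there are
enriched versions of this result \cite{hau}. To apply the latter to Tamsamani's
model one first needs a cartesian model structure, such as the one built in
\cite{simb}. We need neither rectification theorems nor model structures.

\section{Organization of the paper and overview of the main results}\label{orga}

Let $\phi\in\tcl_{n+1}$, let $x$ be an object of $\phi$, and put $X=B\phi$. We
write $\ovl{\Pi}_n$ for $\Pi_n$ applied in each degree of a simplicial space.
The zig-zag of Theorem \ref{main} is
\begin{equation*}
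 \phi\xrightarrow{\ \eta\ }\Pi_{n+1}X=\ovl{\Pi}_nPX
 \xleftarrow{\ \ovl{\Pi}_n\mu\ }\ovl{\Pi}_nM(X,x)=S(\phi,x).
\end{equation*}
Here $PX$ is the simplicial space of singular simplices of $X$ with fixed
vertices, and $M(X,x)$ is the nerve of the monoid of Moore loops at $x$. The
steps are:
\begin{itemize}
 \item[a)] $\ovl{\Pi}_n$ takes equivalences of Segal groupoids to
 $(n+1)$-equivalences (Lemma \ref{level}).
 \item[b)] $\eta$ is an $(n+1)$-equivalence (Tamsamani's Theorem \ref{unit}).
 \item[c)] $\mu$ is an equivalence of Segal groupoids if $X$ is path-connected
 (Proposition \ref{moore}).
\end{itemize}
Sections \ref{simtec} and \ref{model} contain the definitions and step a).
Section \ref{semi} contains step c) and the main theorem. Section \ref{furth}
lists what our method leaves open. The Appendix proves b), and also shows that
$S$ cannot be made functorial without base points.

\section{Simplicial techniques}\label{simtec}

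In this section we fix notation and recall the topological counterpart of a
weak groupoid. We work in the category $\tp$ of compactly generated weak
Hausdorff spaces, and $\pi_0$ denotes the set of path components. The standard
topological $k$-simplex is $\Delta_k$. As in \cite{pao}, $\ovl{F}$ denotes a
functor $F$ applied levelwise to simplicial objects.

A multi-simplicial set is \emph{discrete} if it is constant. Let $A$ be a
simplicial object in spaces or in multi-simplicial sets, with $A_0$ discrete.
Sorting simplices by their vertices gives
\begin{equation*}
 A_k=\coprod_{x_0,\dots,x_k\in A_0}A(x_0,\dots,x_k).
\end{equation*}
The \emph{Segal map} $A_k\to A_1\times_{A_0}\cdots\times_{A_0}A_1$ is then the
coproduct of the maps
\begin{equation}\label{segal}
 A(x_0,\dots,x_k)\to A(x_0,x_1)\times\cdots\times A(x_{k-1},x_k).
\end{equation}
In particular, a functor that preserves coproducts and finite products
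(including the empty product) preserves discrete objects, the summands
$A(x_0,\dots,x_k)$ and the Segal maps.

\begin{definition}\label{seggpd}
A \emph{Segal groupoid} is a simplicial space $A$ such that $A_0$ is discrete,
the Segal maps are weak equivalences, and the category $hA$ with nerve
$[k]\mapsto\pi_0A_k$ is a groupoid. A map $f:A\to A'$ of Segal groupoids is an
\emph{equivalence} if all the maps $A(x,y)\to A'(fx,fy)$ are weak equivalences
and $hf$ is an equivalence of categories.
\end{definition}

For a space $X$, let $PX(x_0,\dots,x_k)$ be the space of maps $\Delta_k\to X$
that send the $i$th vertex to $x_i$ for every $i$. The coproducts of these
spaces over all tuples of points form a simplicial space $PX$. Thus $(PX)_0$ is
the set of points of $X$ with the discrete topology, and $PX(x,y)$ is the space
of paths from $x$ to $y$.

\begin{lemma}[cf.\ {\cite[\S 3.1]{tam1}}]\label{sing}
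$PX$ is a Segal groupoid and $hPX$ is the fundamental groupoid of $X$. The
functor $P$ preserves finite products and coproducts, and takes weak
equivalences to equivalences.
\end{lemma}

\prf The union of the edges $[i-1,i]$ is a strong deformation retract of
$\Delta_k$ and contains all the vertices. So the maps (\ref{segal}) are homotopy
equivalences, and $hPX$ is visibly the fundamental groupoid. Products are
clearly preserved, and coproducts are preserved because $\Delta_k$ is
connected.

A weak equivalence $f:X\to Y$ induces an equivalence of fundamental groupoids.
Hence $PX(x,y)$ and $PY(fx,fy)$ are either both empty or both non-empty. In the
second case, concatenate with a path from $y$ to $x$ and with its image. This
identifies the map between them, up to homotopy equivalence, with the weak
equivalence $\Omega(X,x)\to\Omega(Y,fx)$. \enpr

\section{Tamsamani's model}\label{model}

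\subsection{Weak and semistrict groupoids}
The definition is by induction on $n$. It specifies a full subcategory $\tcl_n$
of $n$-fold simplicial sets, a class of $n$-equivalences, and a functor
$\tau_0:\tcl_n\to\set$. We start from $\tcl_0=\set$, the bijections, and
$\tau_0=\id$.

\begin{definition}\label{tamdef}
$\tcl_{n+1}$ consists of those $\phi:\dop\to\tcl_n$ such that $\phi_0$ is
discrete, the Segal maps are $n$-equivalences, and the category $\tau_1\phi$
with nerve $[k]\mapsto\tau_0\phi_k$ is a groupoid. The set of isomorphism
classes of objects of $\tau_1\phi$ is $\tau_0\phi$. A map $f:\phi\to\psi$ is an
\emph{$(n+1)$-equivalence} if all the maps $\phi(x,y)\to\psi(fx,fy)$ are
$n$-equivalences and $\tau_1f$ is an equivalence of categories.
\end{definition}

The routine facts that make this definition meaningful are checked along with
the induction; see for instance \cite[\S 2]{mopsv}. The category $\tcl_n$
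contains the discrete objects and is closed under finite products, coproducts
and summands. The functor $\tau_0$ preserves finite products and coproducts and
inverts $n$-equivalences. The $n$-equivalences include the isomorphisms and are
closed under composition.

In \cite{pao} the $\phi_k$ are at first only required to be weak
$n$-categories, and the groupoid condition is imposed on $\tau_1\phi$ and on the
$\phi(x,y)$. This gives the same class. Indeed, by induction on $n$, a weak
$n$-category with an $n$-equivalence to a weak $n$-groupoid is itself one, and
this applies to the Segal maps.

\begin{definition}[\cite{pao}]
The category $\hcl_{n+1}$ of \emph{semistrict} $(n+1)$-groupoids is the full
subcategory of $\tcl_{n+1}$ on those $\phi$ for which $\phi_0$ is a point and
the Segal maps $\phi_k\to\phi_1\times\cdots\times\phi_1$ are isomorphisms.
\end{definition}

\subsection{The Poincar\'e $n$-groupoid}
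Define functors $\Pi_n$ from spaces to $n$-fold simplicial sets by
\begin{equation*}
 \Pi_0=\pi_0,\qquad \Pi_{n+1}=\ovl{\Pi}_nP .
\end{equation*}
These are Tamsamani's functors \cite[Proposition 3.2.1]{tam1}. By Lemma
\ref{sing} and induction, \emph{each $\Pi_n$ preserves finite products and
coproducts}. The point of the next lemma is that $\ovl{\Pi}_n$ can be applied
to any Segal groupoid, and not only to $PX$.

\begin{lemma}\label{level}
Let $n\geq 0$.
\begin{itemize}
 \item[(i)] $\Pi_n$ takes values in $\tcl_n$ and sends weak equivalences to
 $n$-equivalences, and there is a natural bijection
 $\tau_0\Pi_nX\cong\pi_0X$.
 \item[(ii)] If $A$ is a Segal groupoid, then $\ovl{\Pi}_nA\in\tcl_{n+1}$ and
 $\tau_1\ovl{\Pi}_nA\cong hA$ naturally. Equivalences of Segal groupoids are
 sent to $(n+1)$-equivalences.
 \item[(iii)] If the Segal maps of $A$ are homeomorphisms, then those of
 $\ovl{\Pi}_nA$ are isomorphisms.
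\end{itemize}
\end{lemma}

\prf Since $\Pi_n$ preserves finite products and coproducts,
$(\ovl{\Pi}_nA)_0$ is discrete on the set $A_0$, we have
$(\ovl{\Pi}_nA)(x,y)=\Pi_n(A(x,y))$, and the Segal maps of $\ovl{\Pi}_nA$ are
obtained by applying $\Pi_n$ to those of $A$. This gives (iii).

Part (i) is clear for $n=0$. Assume it for $n$. Then the Segal maps of
$\ovl{\Pi}_nA$ are $n$-equivalences, and $\tau_0\Pi_nA_k\cong\pi_0A_k$
naturally in $[k]$ and $A$. Comparing Definitions \ref{seggpd} and \ref{tamdef}
now gives (ii) for $n$. Taking $A=PX$ and using Lemma \ref{sing} gives (i) for
$n+1$. \enpr

The \emph{classifying space} $B\phi$ of a multi-simplicial set $\phi$ is the
geometric realization of its diagonal. Objects of $\phi\in\tcl_{n+1}$, that is,
elements of $\phi_0$, are vertices of $B\phi$.

\begin{theorem}[Tamsamani {\cite[Propositions 11.2, 11.4]{tam}}]\label{unit}
For $\phi\in\tcl_n$ there is an $n$-equivalence $\eta_\phi:\phi\to\Pi_nB\phi$,
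natural in $\phi$. The functor $B$ sends $n$-equivalences to weak equivalences.
\end{theorem}

\prf See the Appendix. \enpr

\section{From Moore paths to semistrict groupoids}\label{semi}

\subsection{The Moore path category}
We now replace $PX$ by an equivalent Segal groupoid with strict composition.
The idea is that a string of $k$ composable Moore paths marks $k+1$ instants of
time, and these span an affine map $\Delta_k\to[0,\infty)$.

A \emph{Moore path} from $x$ to $y$ in $X$ is a pair $(\gamma,l)$, where
$l\geq0$ and $\gamma:[0,\infty)\to X$ is a map with $\gamma(0)=x$ and
$\gamma(t)=y$ for $t\geq l$. These form a subspace $MX(x,y)$ of
$X^{[0,\infty)}\times[0,\infty)$. The concatenation of $(\gamma,l)$ and
$(\gamma',l')$ has length $l+l'$; it equals $\gamma(t)$ for $t\leq l$ and
$\gamma'(t-l)$ for $t\geq l$. Concatenation is continuous and strictly
associative, and the paths of length $0$ are strict units.

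We obtain a topological category whose objects form the discrete set of points
of $X$. Let $MX$ be its nerve. For $x\in X$, let $M(X,x)\subset MX$ consist of
the simplices all of whose vertices are $x$. This is the nerve of the monoid
$MX(x,x)$ of Moore loops. The Segal maps of $MX$ and of $M(X,x)$ are
homeomorphisms.

Let $\sigma=((\gamma_1,l_1),\dots,(\gamma_k,l_k))\in MX(x_0,\dots,x_k)$. Let
$\gamma$ be the concatenation of the $\gamma_i$ (the constant path at $x_0$ if
$k=0$), and put $L_0=0$ and $L_i=l_1+\dots+l_i$. Define
\begin{equation}\label{mu}
 \mu(\sigma):\Delta_k\to X,\qquad
 \mu(\sigma)(t_0,\dots,t_k)=\gamma(t_0L_0+\dots+t_kL_k).
\end{equation}

\begin{proposition}\label{moore}
$MX$ and $M(X,x)$ are Segal groupoids, and $\mu:MX\to PX$ is an equivalence,
natural in $X$. If $X$ is path-connected, the restriction of $\mu$ to $M(X,x)$
is also an equivalence.
\end{proposition}

\prf Since $\gamma(L_i)=x_i$, formula (\ref{mu}) defines a continuous map
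$MX(x_0,\dots,x_k)\to PX(x_0,\dots,x_k)$, natural in $X$. We check that $\mu$
is simplicial. Let $\theta:[m]\to[k]$ be monotone. The string $\theta^*\sigma$
has partial lengths $L_{\theta(j)}-L_{\theta(0)}$, and its concatenation is
$s\mapsto\gamma(L_{\theta(0)}+s)$ for
$0\leq s\leq L_{\theta(m)}-L_{\theta(0)}$. As $\sum_jt_j=1$ for
$t\in\Delta_m$, we get
\begin{equation*}
 \mu(\theta^*\sigma)(t)=\gamma\Bigl(\sum_jt_jL_{\theta(j)}\Bigr)
 =\mu(\sigma)(\theta_*t).
\end{equation*}

In degree $1$, $\mu$ rescales $(\gamma,l)$ to the path $t\mapsto\gamma(tl)$ on
$[0,1]$. Let $\iota:PX(x,y)\to MX(x,y)$ be the inclusion of the paths of length
$1$. Then $\mu\iota=\id$. A homotopy from $\id$ to $\iota\mu$ is given, for
$s\in[0,1]$, by
\begin{equation*}
 (\gamma,l)\mapsto\bigl(t\mapsto\gamma(u),\ l_s\bigr),\qquad
 l_s=(1-s)l+s,\qquad u=l\cdot\min(1,t/l_s).
\end{equation*}
Here we put $u=0$ when $l_s=0$. This happens only for $l=s=0$, and $u$ is
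continuous there because $0\leq u\leq l$. So $\mu:MX(x,y)\to PX(x,y)$ is a
homotopy equivalence.

As $\mu$ is the identity on objects, $h\mu:hMX\to hPX$ is an isomorphism. Thus
$MX$ is a Segal groupoid and $\mu$ is an equivalence. Finally, $hM(X,x)$ is
identified with the full subcategory $\pi_1(X,x)$ of the fundamental groupoid.
It is a group, and its inclusion is an equivalence when $X$ is path-connected.
\enpr

\subsection{Semistrictification result}\label{result}
For $\phi\in\tcl_{n+1}$ and $x\in\phi_0$, put
\begin{equation*}
 R(\phi)=\ovl{\Pi}_nMB\phi,\qquad S(\phi,x)=\ovl{\Pi}_nM(B\phi,x).
\end{equation*}
Thus $R$ is a functor of $\phi$, and $S$ is a functor of the pair $(\phi,x)$.

\begin{theorem}\label{main}
Let $n\geq0$ and $\phi\in\tcl_{n+1}$.
\begin{itemize}
 \item[(i)] $S(\phi,x)\in\hcl_{n+1}$ for every $x\in\phi_0$. If $B\phi$ is
 path-connected, there are $(n+1)$-equivalences in $\tcl_{n+1}$, natural in
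 $(\phi,x)$,
 \begin{equation*}
  \phi\longrightarrow\Pi_{n+1}B\phi\longleftarrow S(\phi,x).
 \end{equation*}
 \item[(ii)] For arbitrary $\phi$, $R(\phi)$ is an object of $\tcl_{n+1}$ whose
 Segal maps are isomorphisms; that is, it is the nerve of a category strictly
 enriched in $\tcl_n$. There are $(n+1)$-equivalences, natural in $\phi$,
 \begin{equation*}
  \phi\longrightarrow\Pi_{n+1}B\phi\longleftarrow R(\phi).
 \end{equation*}
\end{itemize}
\end{theorem}

\prf By Proposition \ref{moore} and Lemma \ref{level} (ii) and (iii),
$S(\phi,x)$ and $R(\phi)$ belong to $\tcl_{n+1}$ and their Segal maps are
isomorphisms. Also $S(\phi,x)_0$ is a point, so $S(\phi,x)\in\hcl_{n+1}$. In
both zig-zags the left-hand map is the equivalence $\eta_\phi$ of Theorem
\ref{unit}. The right-hand map is $\ovl{\Pi}_n\mu$, with target
$\ovl{\Pi}_nPB\phi=\Pi_{n+1}B\phi$. It is an $(n+1)$-equivalence by Proposition
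\ref{moore} and Lemma \ref{level} (ii). \enpr

If $B\phi$ is path-connected then $\phi_0$ is non-empty, so part (i) is Paoli's
theorem. In \cite{pao} the semistrictification functor is written without a
base point. One has to be understood, as it is for any fundamental group:
Proposition \ref{base} shows that no unpointed functor can have the required
property.

We also recover \cite[Corollary 9.11]{pao}. Let $\tcl^*_{n+1}$ be the full
subcategory of $\tcl_{n+1}$ on the objects with path-connected classifying
space, and let $\mathrm{Ho}\,\tcl^*_{n+1}$ be its localization at the
$(n+1)$-equivalences.

\begin{corollary}
The full subcategory of $\mathrm{Ho}\,\tcl^*_{n+1}$ on the objects of
$\hcl_{n+1}$ is equivalent to the homotopy category of connected
$(n+1)$-types.
\end{corollary}

\prf By Theorem \ref{main} (i), this subcategory contains a representative of
every isomorphism class. By \cite[Theorem 8]{tam}, $B$ and $\Pi_{n+1}$ induce
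inverse equivalences between the localization of $\tcl_{n+1}$ and the homotopy
category of $(n+1)$-types. These restrict to the connected objects. \enpr

\begin{remark}
The semistrict model can also be chosen to be the nerve of a group object in
$\tcl_n$. By Kan's loop group construction \cite[Chapter V]{gj}, a
path-connected $B\phi$ is joined by weak equivalences to $|NG|$, where $G$ is
the realization of a simplicial group and $NG$ is its nerve. By Proposition
\ref{loop} and Lemma \ref{level}, $\ovl{\Pi}_nNG\to\Pi_{n+1}|NG|$ is an
$(n+1)$-equivalence, and its target is joined to $\Pi_{n+1}B\phi$ by
$(n+1)$-equivalences.
\end{remark}

\section{Themes for further investigations}\label{furth}

\textbf{a)} The middle term of our zig-zag is not semistrict. So even for
$\phi\in\hcl_{n+1}$ we have not joined $\phi$ to $S(\phi,x)$ inside
$\hcl_{n+1}$. A natural zig-zag of this kind would help to identify the
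localization of $\hcl_{n+1}$ itself; compare \cite[\S 10 c)]{pao}.\medskip

\textbf{b)} Our construction passes through the classifying space, which
inverts all cells. It therefore says nothing about weak $n$-categories that are
not groupoids. Nor does it replace the algebraic comparison between
cat$^n$-groups and Tamsamani's model in \cite{pao}, which is of interest apart
from semistrictification.

\section{Appendix}\label{app}

\subsection{Tamsamani's equivalence}
We prove Theorem \ref{unit}, following the strategy of Segal \cite[\S 1]{seg}
and Tamsamani \cite{tam1}. A simplicial space is \emph{good} if its degeneracy
maps are closed cofibrations. We use the following classical result
\cite[Propositions 1.6 and A.1]{seg}; see also \cite[Theorem 2.12]{erw}.

\medskip\noindent\textbf{Segal's criterion.} \emph{Let $D\to A$ be a map of
good simplicial spaces. Suppose that for each $\theta:[m]\to[k]$ and
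$\sigma\in A_k$, the induced map from the homotopy fibre of $D_k\to A_k$ over
$\sigma$ to that of $D_m\to A_m$ over $\theta^*\sigma$ is a weak equivalence.
Then for each $y\in A_0$ the map from the homotopy fibre of $D_0\to A_0$ over
$y$ to that of $|D|\to|A|$ over $y$ is a weak equivalence.}\medskip

For a simplicial space $A$ with $A_0$ discrete, let $\vep:A\to P|A|$ send a
simplex $\sigma$ to the map $t\mapsto[\sigma,t]$.

\begin{proposition}\label{loop}
If $A$ is a good Segal groupoid, then $\vep$ is an equivalence.
\end{proposition}

\prf Every point of $|A|$ is joined by a path to a vertex, so $h\vep$ is
essentially surjective. It remains to show that $A(x,y)\to P|A|(x,y)$ is a weak
equivalence for all $x,y\in A_0$.

Fix $x$, and let $D_k\subset A_{k+1}$ be the summand of simplices with first
vertex $x$. The simplicial operators acting on the other vertices make $D$ a
good simplicial space, and $d_0$ defines a map $D\to A$. The extra degeneracy
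$s_0$ shows that $|D|$ is contractible.

For $\sigma\in A(x_0,\dots,x_k)$, let $F_\sigma$ be the homotopy fibre of
$D_k\to A_k$ over $\sigma$. Let $e_j:F_\sigma\to A(x,x_j)$ be the restriction to
the edge from $x$ to $x_j$. By the Segal condition, $e_0$ is a weak
equivalence. For $v\in A(a,b)$ we can therefore define
$v_*=e_1e_0^{-1}:A(x,a)\to A(x,b)$ in the homotopy category of spaces. It
depends only on the path component of $v$.

For $i\leq j$, let $\sigma_{ij}$ be the edge of $\sigma$ from vertex $i$ to
vertex $j$. The restriction map $F_\sigma\to F_{\sigma_{ij}}$ shows that
$e_j=(\sigma_{ij})_*\,e_i$. Taking $k=0$ and $k=2$ and cancelling $e_0$, we see
that $v\mapsto v_*$ is a functor on $hA$. As $hA$ is a groupoid, every $v_*$ is
invertible. Hence every $e_j=(\sigma_{0j})_*\,e_0$ is a weak equivalence. For
any $\theta$, the map $F_\sigma\to F_{\theta^*\sigma}$ followed by $e_0$ is
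$e_{\theta(0)}$, so it too is a weak equivalence. By Segal's criterion,
$A(x,y)$ maps by a weak equivalence to the homotopy fibre of $|D|\to|A|$ over
$y$.

Let $E$ be the contractible space of paths in $|A|$ starting at $x$. The
endpoint map $E\to|A|$ is a fibration with fibre $P|A|(x,y)$ over $y$. Define
$c:|D|\to E$ by
\begin{equation*}
 c[\rho,t](s)=[\rho,(1-s,st_0,\dots,st_k)],\qquad
 \rho\in D_k\subset A_{k+1},\quad t\in\Delta_k .
\end{equation*}
This is a map over $|A|$ between contractible spaces, so it induces weak
equivalences of homotopy fibres. Its restriction to $A(x,y)\subset D_0$ is
$\vep$. Hence $\vep:A(x,y)\to P|A|(x,y)$ is a weak equivalence. \enpr

\noindent\textbf{Proof of Theorem \ref{unit}.} We use the standard facts that
$B$ preserves finite products and coproducts, and that
$B\phi\cong|\ovl{B}\phi|$ naturally. Both assertions are trivial for $n=0$.
Assume them for $n$. Then $\eta$ and Lemma \ref{level} (i) give a natural
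bijection $\tau_0\psi\cong\pi_0B\psi$ for $\psi\in\tcl_n$.

Let $\phi\in\tcl_{n+1}$ and $A=\ovl{B}\phi$. By the inductive hypothesis, $A$ is
a Segal groupoid with $hA\cong\tau_1\phi$ and $A(x,y)=B(\phi(x,y))$. It is good
because its degeneracies are inclusions of subcomplexes. Define $\eta_\phi$ as
the natural composite
\begin{equation*}
 \phi\longrightarrow\ovl{\Pi}_nA\xrightarrow{\ \ovl{\Pi}_n\vep\ }
 \ovl{\Pi}_nP|A|=\Pi_{n+1}B\phi ,
\end{equation*}
where the first map is $\eta_{\phi_k}$ in degree $k$. The first map is bijective
on objects, restricts to the $n$-equivalences $\eta_{\phi(x,y)}$, and induces
an isomorphism on $\tau_1$. So it is an $(n+1)$-equivalence. The second map is
one by Proposition \ref{loop} and Lemma \ref{level} (ii).

If $f$ is an $(n+1)$-equivalence, then $\ovl{B}f$ is an equivalence of Segal
groupoids, by the inductive hypothesis. By Proposition \ref{loop} and the
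naturality of $\vep$, the map $Bf$ is bijective on $\pi_0$ and induces a weak
equivalence of loop spaces at every object. Each path component contains an
object, so $Bf$ is a weak equivalence. \enpr

\subsection{The base point}
The following is not used in the proof of Theorem \ref{main}. It shows that the
functoriality stated there is the right one.

\begin{proposition}\label{base}
There is no functor $S':\tcl^*_{n+1}\to\hcl_{n+1}$ such that every $\phi$ is
joined to $S'\phi$ by a zig-zag of $(n+1)$-equivalences, natural or not.
\end{proposition}

\prf Suppose there is one. Regard groupoids as objects of $\tcl_{n+1}$ with
discrete levels. Then $F=\tau_1S'$ is a functor from connected groupoids to
groups, and $F\Gamma$ is isomorphic to a vertex group of $\Gamma$.

Let $G$ be a finite group and let $I$ be the contractible groupoid on two
objects. Applied to the projection $G\times I\to G$, the functor $F$ gives a
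split surjection between groups of the same finite order, hence an isomorphism.
So $F$ identifies the two inclusions $G\to G\times I$, and therefore sends inner
automorphisms of $G$ to the identity.

Put $G_r=\fld^{\,r}\rtimes\{\pm1\}$. Choose pairwise independent vectors
$v_1,v_2,v_3\in\fld^{\,2}$, and linear forms $\lambda_i$ with kernel $\fld v_i$.
They induce homomorphisms $v_j:G_1\to G_2$ and $\lambda_i:G_2\to G_1$. The
composite $\lambda_iv_j$ is an inner automorphism if $i\neq j$, and it factors
through $\{\pm1\}$ if $i=j$. Apply $F$ and restrict to the normal Sylow
$3$-subgroups. We obtain three vectors in $\fld^{\,2}$ and three linear forms
whose matrix of pairings has $0$ on the diagonal and $1$ elsewhere. This matrix
has determinant $2\neq0$ in $\fld$, but its rank is at most $2$, a
contradiction. \enpr

\end{document}
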